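\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Virtual retraction in free-by-$\Z_p$ groups]{Virtual retraction and Howson's theorem in free-by-$\Z_p$ pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finitely generated pro-$p$ group with a free normal subgroup $N$ such that $G/N\cong\Z_p$. Suppose that $G$ has no subgroup $F\rtimes\Z_p$ with $F$ free of finite positive rank. We show that every finitely generated subgroup of $G$ is a retract of an open subgroup, and that any two finitely generated subgroups have a finitely generated intersection. If $G$ does not contain $\Z_p^2$, the hypothesis is also necessary for virtual retraction. Both conclusions follow for every one-relator pro-$p$ group whose cup product has rank at least $3$, and for almost every pro-$p$ presentation of deficiency at least $2$.
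\end{abstract}

\maketitle

\section{Introduction}

M. Hall showed in \cite{Hall} that a finitely generated subgroup of a free group is a free factor of a subgroup of finite index. In particular, free groups have the \emph{virtual retraction property}: every finitely generated subgroup is a retract of a subgroup of finite index. They also satisfy \emph{Howson's theorem} \cite{Hows}: the intersection of two finitely generated subgroups is finitely generated. Scott \cite{Scott} extended virtual retraction to surface groups, and the theory of special cube complexes \cite{HW,Wise} has since produced virtual retractions onto the quasi-convex subgroups of a large class of hyperbolic groups.

There is no comparable theory for pro-$p$ groups. Lubotzky \cite{Lub} proved both properties for free pro-$p$ groups. Shusterman and Zalesskii \cite{SZ} proved them for non-solvable Demushkin groups, and showed that they pass to free pro-$p$ products. Later work established the Hanna Neumann inequality \cite{JS} and the inertia of retracts \cite{Sou} in Demushkin groups, and Howson's theorem for certain groups acting on pro-$p$ trees with procyclic edge stabilizers \cite[Section 6]{CZ}. These results rest either on Poincar\'e duality or on a splitting of the group.

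Here we assume neither. A \emph{fibration} of a pro-$p$ group $G$ is a nonzero homomorphism $G\to\Z_p$ whose kernel is a free pro-$p$ group, of any rank. A group with a fibration is called \emph{free-by-$\Z_p$}. Infinite Demushkin groups are free-by-$\Z_p$, and so is a random pro-$p$ group of positive deficiency. The completed group algebras of such groups are studied in \cite{JSo}. By a \emph{mapping torus} we mean a group $F\rtimes\Z_p$ with $F$ a nontrivial free pro-$p$ group of \emph{finite} rank.

\begin{thm}\label{main}
Let $G$ be a finitely generated free-by-$\Z_p$ pro-$p$ group that contains no mapping torus, and let $K$ be a closed finitely generated subgroup of $G$. Then $K$ is a continuous retract of an open subgroup of $G$.
\end{thm}

In the absence of $\Z_p^2$, mapping tori are exactly the obstruction.

\begin{cor}
A finitely generated free-by-$\Z_p$ pro-$p$ group that does not contain $\Z_p^2$ has the virtual retraction property if and only if it contains no mapping torus.
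\end{cor}

\begin{proof}
Suppose that the group has the virtual retraction property and contains a mapping torus $F\rtimes\Z_p$. Then some open subgroup of $F\rtimes\Z_p$ retracts onto $F$. The kernel is isomorphic to $\Z_p$ and commutes with $F$, so $\Z_p^2$ is a subgroup. The converse is Theorem \ref{main}.
\end{proof}

The same hypothesis gives Howson's theorem.

\begin{thm}\label{howson}
Let $G$ be as in Theorem \ref{main}, and let $A,B$ be closed finitely generated subgroups of $G$. Then $A\cap B$ is finitely generated.
\end{thm}

The closest result on discrete groups is due to Linton \cite[Corollary 1.2]{Lin}. A finitely generated free-by-cyclic group is hyperbolic and locally quasi-convex if and only if it contains no mapping torus of a nontrivial finitely generated free group. His proof is geometric, while ours is homological.

Our hypotheses can often be read off from the cup product.

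\begin{cor}\label{cup}
Let $G$ be a finitely presented pro-$p$ group, and let $r=\dim H^2(G,\mathbb F_p)$. Suppose that for every nonzero functional $z$ on $H^2(G,\mathbb F_p)$, the form $z(\xi\cup\eta)$ on $H^1(G,\mathbb F_p)$ has rank greater than $2r$. Then $G$ has the virtual retraction property and satisfies Howson's theorem. In particular, this is so for every finitely generated one-relator pro-$p$ group whose cup product has rank at least $3$.
\end{cor}

Demushkin groups are the one-relator groups with a nondegenerate cup product, so the corollary contains the two properties proved for the non-solvable ones in \cite[Theorems 1.1 and 1.8]{SZ}. It shows that nondegeneracy is not needed: rank $3$ suffices, whatever the number of generators. Rank $2$ does not suffice, as a non-abelian group $\Z_p\rtimes\Z_p$ shows.

The two properties turn out to be typical.

\begin{cor}\label{random}
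Let $F$ be a free pro-$p$ group of finite rank $d$, and let $m\le d-2$. For Haar-almost every $(r_1,\dots,r_m)\in F^m$, the group $F/\langle\!\langle r_1,\dots,r_m\rangle\!\rangle$ has the virtual retraction property and satisfies Howson's theorem.
\end{cor}

They also hold in a global Galois group whose relation is not of local origin.

\begin{cor}\label{galois}
The Galois group of the maximal pro-$37$ extension of $\mathbb Q(\zeta_{37})$ unramified outside $37$ has the virtual retraction property and satisfies Howson's theorem.
\end{cor}

The proof of Theorem \ref{main} has three parts. In Section \ref{forms} we show that a class in $H_2$ whose cup product forms vanish in all finite covers comes from a mapping torus. The mapping torus is found as a point stabilizer, after a quotient of the dualizing module has been recognized as a permutation module. Next, we construct finite covers in which $H^2$ relative to $K$ stays bounded while the ranks of the cup product forms tend to infinity. Finally, these forms supply enough freedom to build a retraction along the lower central series of $K$. Successive approximation driven by cup products goes back to the classification of Demushkin groups \cite{Lab}, and isotropic subspaces were used to construct free quotients and retractions in \cite{Son,SZ}.

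We do not treat groups that contain $\Z_p^2$, and we do not obtain a Hanna Neumann type bound in Theorem \ref{howson}.

\section{Cup products and mapping tori}\label{forms}

\subsection{Generalities}

Subgroups are closed, maps are continuous, and generation is topological. We put $k=\mathbb F_p$, and omit trivial coefficients $k$ from the notation. Unless stated otherwise, coefficient modules are profinite and killed by $p$. Tensor products are completed, left and right modules are identified by $g\mapsto g^{-1}$, and $M^*$ is the dual of $M$. For standard homological facts see \cite{NSW,RZ}.

If $N$ is a free pro-$p$ group, then $H_1(N,-)$ is left exact and $H^1(N,-)$ is right exact. An $N$-module $M$ is free if and only if $H_1(N,M)=0$, so submodules of free modules are free. A subgroup $A\le N$ is a free factor if and only if $H_1(A)\to H_1(N)$ is injective.

Let $\Omega=k[[x]]$. A finitely generated $\Omega$-module is the direct sum of a free module and its finite torsion submodule. If $X$ is the dual of such a module, we write $X_{\rm div}$ for its largest divisible submodule. It has finite codimension in $X$, and its proper submodules have infinite codimension. A surjection $X\to X'$ maps $X_{\rm div}$ onto $X'_{\rm div}$.

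Given a finitely generated pro-$p$ group $G$ and a nonzero $\phi\colon G\to\Z_p$, we set
\[
L_n=L\cap\phi^{-1}(p^n\Z_p),\qquad L_\infty=L\cap\ker\phi\qquad(L\le G).
\]
We call $L$ \emph{transverse} if it is finitely generated and $\phi(L)\neq0$. Then $k[[L_n/L_\infty]]\cong\Omega$ for every $n$, and $H_1(L_\infty)$ is a finitely generated module over this ring. Its torsion submodule, which does not depend on $n$, is denoted by $T(L)$. Divisibility does not depend on $n$ either, and ``submodule'' will mean a submodule for some $n$.

The next lemma is a homological form of the flag presentations of \cite[Section 4]{JSo}.

\begin{lem}\label{flag}
Suppose that $\phi$ is onto. The cap product $H_2(G)\to H_1(G)$ with $\phi\bmod p$ is injective if and only if $G_\infty$ is free and $G$ acts trivially on $T(G)$.
\end{lem}

\begin{proof}
There is an exact sequence
\[
0\to H_2(G_\infty)_G\to H_2(G)\to H_1(G_\infty)^G\to0.
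\]
The cap product is the composite of its second map with $H_1(G_\infty)^G\to H_1(G_\infty)_G\subseteq H_1(G)$. The latter map is injective exactly when $xT(G)=0$. By Nakayama's lemma, $H_2(G_\infty)_G=0$ exactly when $G_\infty$ is free.
\end{proof}

From now on $\phi$ is a fibration, and $R=k[[G_\infty]]$.

\begin{lem}\label{dual}
Let $Y$ be a finitely generated $G$-module that is free over $R$. Then $Y$ has projective dimension at most $1$, and $Y^\vee=\Ext^1_{k[[G]]}(Y,k[[G]])$ is finitely generated over $R$. For every open $L\le G$ and every $L$-module $X$,
\begin{gather*}
\Hom_L(Y^\vee,X)\cong H_1(L,X\otimes Y)\cong\big((X\otimes Y)_{L_\infty}\big)^L,\\
\Ext^1_L(Y,X)\cong Y^\vee\otimes_LX.
\end{gather*}
\end{lem}

\begin{proof}
The module $X\otimes Y$ is free over $L_\infty$, so $H_j(L,X\otimes Y)=H_j(L/L_\infty,(X\otimes Y)_{L_\infty})$. This gives the second isomorphism, as well as a resolution
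\[
0\to k[[G]]^a\to k[[G]]^b\to Y\to0
\]
with $a,b$ finite. The other isomorphisms are read off from this resolution, since $Y^\vee$ is unchanged when $G$ is replaced by $L$. As $H_1(G_\infty,Y)=0$, the induced map $\Omega^a\to\Omega^b$ is injective. So the cokernel $(Y^\vee)_{G_\infty}$ of its transpose is finite.
\end{proof}

\subsection{Skew forms}\label{skew}

Let $L$ be transverse, and let $M$ be a finite $L_\infty$-module. For large $n$, the action extends to $L_n$ without enlarging its image. Any two extensions agree after increasing $n$. Put
\[
V(L,M)=H^1(L_\infty,M)_{\rm div}.
\]
Thus $V(L,k)$ is the annihilator of $T(L)$. Let $n$ be large, in the sense that $p^n\in\phi(L)$, that $M$ has been extended to $L_n$, and that $L_n$ acts trivially on $T(L)$. Then $H_2(L_n)=H_1(L_\infty)^{L_n}=T(L)$, and the transfer $H_2(L_n)\to H_2(L_{n+1})$ is the identity of $T(L)$. For $z\in T(L)$ we define
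\[
\omega^n_z(\xi,\eta)=\langle z,\tilde\xi\cup\tilde\eta\rangle,\qquad\xi\in V(L,M)^{L_n},\quad\eta\in V(L,M^*)^{L_n},
\]
where $\tilde\xi,\tilde\eta$ are extensions of $\xi,\eta$ to $L_n$. Another choice of $\tilde\xi$ differs by $p^{-n}\phi\cup m$ with $m\in M^{L_n}$. This changes the value by $\pm(m\cup\eta)(z)$, which is zero because $m\cup\eta\in V(L,k)$. So $\omega_z^n$ is well defined, and it is skew-symmetric in the two arguments.

Let $V_1\subseteq V(L,M)$ and $V_2\subseteq V(L,M^*)$ be divisible submodules. If $\xi$ is fixed by $L_n$, the projection formula gives
\[
\omega_z^{n+1}(\xi,\eta)=\omega^n_z(\xi,\nu\eta),
\]
where $\nu\colon V_2^{L_{n+1}}\to V_2^{L_n}$ is the norm. The norm is multiplication by $x^{p-1}$, so it is onto. Hence the condition $\omega^n_z(\xi,V_2^{L_n})=0$ is the same for all large $n$ such that $L_n$ fixes $\xi$. The elements $\xi\in V_1$ that satisfy it form a submodule, which we call the \emph{kernel} of $z$. We say that $z$ \emph{vanishes on} $V_1\times V_2$ if its kernel is $V_1$.

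If $z$ does not vanish on $V_1\times V_2$, then its kernel has infinite codimension, so the rank of $\omega^n_z$ tends to infinity. A surjection of divisible modules induces maps on $L_n$-invariants whose cokernels have bounded dimension. Therefore vanishing may be tested after pulling back along surjections of divisible modules onto $V_1$ and $V_2$. In particular, vanishing is preserved by sums of submodules in each argument.

We say that $z$ \emph{vanishes on $M$} if it vanishes on $V(L,M)\times V(L,M^*)$, and that $z$ is \emph{degenerate} if it vanishes on every $M$. We shall use three formal properties.

\begin{enumerate}
\item[(F1)] The class of modules on which $z$ vanishes is closed under finite direct sums, quotients and submodules. For quotients, use naturality of the cup product and the fact that $V(L,-)$ preserves surjections. For submodules, dualize. The same argument applies to any subfunctor of $V(L,-)$ that has divisible values and preserves surjections.
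\item[(F2)] Let $L'\le L$ be transverse, and let $\iota\colon T(L')\to T(L)$ be the natural map. Then $\omega^n_{\iota z}(\xi,\eta)=\omega^n_z(\operatorname{res}\xi,\operatorname{res}\eta)$.
\item[(F3)] Let $L'\le L$ be open, with $L'_\infty\lhd L_\infty$. By left exactness of $H_1(L_\infty,-)$, the transfer is an isomorphism $\tr\colon T(L)\to T(L')^{L_\infty}$. Shapiro's lemma identifies the forms of $\tr z$ for $M$ with the forms of $z$ for the induced module.
\end{enumerate}

\begin{lem}\label{inherit}
In the situation of {\rm(F3)}, let $M$ be a finite $L_\infty$-module. Suppose that no nonzero element of $T(L)$ vanishes on $M\otimes k[L_\infty/L'_\infty]$, which is the case if none vanishes on $M$. Then no nonzero element of $T(L')$ vanishes on $M$.
\end{lem}

\begin{proof}
The elements of $T(L')$ that vanish on $M$ form an $L_\infty$-invariant subspace. If it is nonzero, it contains a nonzero fixed vector $\tr z$. Then $z$ vanishes on $M\otimes k[L_\infty/L_\infty']$, and hence also on its quotient $M$.
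\end{proof}

\begin{prop}\label{uniform}
Suppose that $T(G)$ has no nonzero degenerate element. Then there is a self-dual finite $G$-module $M_0$ such that, for every open $U\le G$, no nonzero element of $T(U)$ vanishes on $M_0$. Moreover, $G$ contains no mapping torus.
\end{prop}

\begin{proof}
Since $T(G)$ is finite, (F1) shows that the group algebra $M_0$ of a large finite quotient of $G$ works for $U=G$. Open subgroups are subnormal, so Lemma \ref{inherit} gives the first assertion.

Let $P\le G$ be a mapping torus. It is not free, so it is transverse and $P_\infty\ne1$. The $\Omega$-rank of $H_1(P_\infty)$ is $-\chi(P)=0$. Thus $T(P)\neq0$, and $V(P,M)=0$ for all $M$. A nonzero element of $T(P)$ has a nonzero image in $T(U)$ for some open $U\ge P$. By (F2) this image is degenerate, a contradiction.
\end{proof}

\subsection{Degenerate classes}

We now prove the converse. Call a $G$-module \emph{clean} if it is free over $R$ and none of its nonzero $G$-submodules is finitely generated over $R$. Submodules and extensions of clean modules are clean. If $Y$ is clean then so is $X\otimes Y$ for any $X$, since it is an inverse limit of iterated extensions of copies of $Y$.

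\begin{lem}\label{clean}
Let $Y$ be as in Lemma \ref{dual}. Then $Y$ has a $G$-submodule $S$, finitely generated over $R$, such that $Y/S$ is clean.
\end{lem}

\begin{proof}
Write $G=G_\infty\rtimes\Gamma$. If a $G$-module $X$ is free of finite rank over $R$, then so is $X^\#=\Hom_R(X,R)$, on which $\Gamma$ acts by conjugation. By Lemma \ref{dual},
\[
\Hom_G(X^\#,Y)=(X\otimes_RY)^\Gamma=\Hom_G(Y^\vee,X).
\]
Suppose that $Y$ has a nonzero $G$-submodule $S_0$ that is finitely generated over $R$. Then there is a nonzero map $Y^\vee\to S_0^\#$. Its image $X$ is free of finite rank over $R$, and the surjection $Y^\vee\to X$ corresponds to a $G$-map $X^\#\to Y$.

We claim that $(X^\#)_{G_\infty}\to Y_{G_\infty}$ is injective. On $\Gamma$-invariants this is the map $\Hom_G(X,k)\to\Hom_G(Y^\vee,k)$, which is injective. So the kernel has no nonzero fixed vector, and the claim follows.

Hence $X^\#$ is a direct summand of $Y$ over $R$. The module $Y/X^\#$ satisfies our hypotheses, and the torsion submodule of its $G_\infty$-coinvariants is smaller than that of $Y_{G_\infty}$. We conclude by induction.
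\end{proof}

\begin{thm}\label{torus}
If $T(G)$ has a nonzero degenerate element, then $G$ contains a mapping torus.
\end{thm}

\begin{proof}
Let $z$ be such an element. Passing to some $G_n$, we may assume that $z\in H_2(G)$. Let $I$ be the augmentation ideal of $k[[G]]$, and put $D=I^\vee$. By Lemma \ref{dual}, $D$ is finitely generated over $R$, and $\Hom_{G_n}(D,X)=H_2(G_n,X)$, with transfers corresponding to inclusions. We regard $z$ as a surjection $D\to k$, with kernel $D_0$.

\emph{Step 1. Let $0\to M\to E_\xi\to k\to0$ be the extension of $G_\infty$-modules defined by some $\xi\in V(G,M)$. Then $z$ lifts to an $R$-linear map $D\to E_\xi$.}

Extend $\xi$ to $\tilde\xi\in H^1(G_n,M)$ for a large $n$. For $n'\ge n$, the obstruction to a $G_{n'}$-linear lift is $z\cap\tilde\xi\in H_1(G_{n'},M)$. Its pairing with $\theta\in H^1(G_{n'},M^*)$ is $\pm\langle z,\tilde\xi\cup\operatorname{cor}\theta\rangle$, computed in $G_n$. The restriction of $\operatorname{cor}\theta$ to $G_\infty$ is divisible by $x^{p^{n'-n}-1}$, so it lies in $V(G,M^*)$ when $n'$ is large enough. The pairing is then a value of $\omega^n_z$, which is zero. Thus the obstruction vanishes.

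\emph{Step 2. A universal quotient of $D$.}

Let $J$ be the intersection of the kernels of all $R$-linear maps $D_0\to R$. It is $G$-invariant. The module $D_0/J$ is finitely generated over $G$, and it is free over $R$ because it embeds in a product of copies of $R$. So $H_1(G_\infty,D/J)$ embeds in $H_1(G_\infty)$.

We show that the image is finite. Let $\xi\in V(G,k)$. Since $V(G,-)$ preserves surjections, $\xi$ lifts to a compatible sequence of cocycles with divisible classes and with values in the group algebras of a cofinal sequence of finite quotients of $G_\infty$. The limit defines an extension $E$ of $k$ by $R$ that maps onto $E_\xi$. By Step 1 and compactness, $z$ lifts to a map $D\to E$, and this map kills $J$. Hence $D/J\to k$ factors through $E_\xi$, so $\xi$ kills the image of $H_1(G_\infty,D/J)$. As $\xi$ was arbitrary, this image lies in $T(G)$.

Apply Lemma \ref{clean} to $D_0/J$, and let $C=(D/J)/S$. Then $C$ is an extension of $k$ by a clean module $C_0$. The group $H_1(G_\infty,C)$ is finite, because $S_{G_\infty}$ is finite. Moreover:
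\begin{equation}\label{univ}
\parbox{0.8\textwidth}{if $E$ is an extension of $k$ by a clean $G$-module, then $z$ has at most one $G$-linear lift $D\to E$, and such a lift factors through $C$.}
\end{equation}
Indeed, the difference of two lifts maps $D$ to a clean module, so it is zero. A lift kills $J$ by freeness, and then kills $S$ by cleanness.

\emph{Step 3. The module $C$ is a permutation module.}

Consider the exact sequence
\[
0\to C_0\otimes C_0\to C\otimes C\to C\times_kC\to0.
\]
By Lemma \ref{dual}, $H_1(G,C_0\otimes C_0)=\Hom_G(C_0^\vee,C_0)=0$. So the diagonal map $D\to C\times_kC$ lifts to $C\otimes C$. Every tensor power of $C$ is an extension of $k$ by a clean module. By \eqref{univ} we obtain a $G$-map $C\to C\otimes C$, and by uniqueness it is coassociative and cocommutative, with counit $C\to k$. Thus $C^*$ is a commutative $k$-algebra.

The transpose of the Frobenius map of $C^*$ is a $G$-endomorphism of $C$ that preserves the counit. By \eqref{univ} it is the identity, so $b^p=b$ for all $b\in C^*$. By Stone duality, $C^*$ is the algebra of continuous functions on a profinite $G$-space $Z$. That is, $C=k[[Z]]$.

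Since $C$ is finitely generated over $R$, the group $G_\infty$ has finitely many orbits on $Z$. Since $H_1(G_\infty,C)$ is finite, Shapiro's lemma shows that the point stabilizers in $G_\infty$ are finitely generated. Finally $H_2(G,C)=\Hom_G(D,C)\neq0$, so some point stabilizer $P\le G$ is not free. Then $P_\infty\ne1$ and $\phi(P)\ne0$, so $P$ is a mapping torus.
\end{proof}

\section{Virtual retraction in free-by-$\Z_p$ groups}

Throughout this section $G$ contains no mapping torus. By Theorem \ref{torus}, no transverse subgroup has a nonzero degenerate class. We fix $M_0$ as in Proposition \ref{uniform}. Let $K$ be a finitely generated subgroup of infinite index, and choose open subgroups
\[
G=U^0>U^1>\cdots,\qquad[U^{i-1}:U^i]=p,\qquad\bigcap_iU^i=K.
\]
Put $N^i=U^i_\infty$ and
\[
\widehat T=\varprojlim T(U^i)\subseteq\varprojlim H_1(N^i)=H_1(K_\infty).
\]

\subsection{Free factors}

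\begin{lem}\label{limit}
If $K\le G_\infty$ then $\widehat T=0$. If $K$ is transverse then $\widehat T=T(K)$.
\end{lem}

\begin{proof}
Let $(z_i)\in\widehat T$. If $\xi\in V(U^i,M_0)$ restricts to zero on $K_\infty$, then it restricts to zero on some $N^j$. By (F2), $\xi$ lies in the kernel of $z_i$.

If $K\le G_\infty$, then $H^1(K,M_0)$ is finite, so this kernel has finite codimension. Hence $z_i$ vanishes on $M_0$, and $z_i=0$.

Let $K$ be transverse. The images of the modules $V(U^i,M_0)$ form an increasing chain of divisible submodules of $H^1(K_\infty,M_0)$, which is constant from some $i_0$ on. For $i\ge i_0$ we thus have
\[
V(U^i,M_0)=\operatorname{res}V(U^{i_0},M_0)+V',
\]
where $V'$ is divisible and restricts to zero on $K_\infty$. If $z_{i_0}=0$, then by (F2) and the first paragraph $z_i$ vanishes on $M_0$, so $z_i=0$. Therefore $\widehat T$ embeds in the finite group $T(U^{i_0})$. A finite submodule of $H_1(K_\infty)$ lies in $T(K)$, and clearly $T(K)\subseteq\widehat T$.
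\end{proof}

\begin{prop}\label{factor}
Let $K$ be transverse. For all large $i$, we have $\phi(U^i)=\phi(K)$, the group $K_\infty$ is a free factor of $N^i$, and the torsion submodule of $H_1(N^i)/H_1(K_\infty)$ is $T(U^i)/T(K)$.
\end{prop}

\begin{proof}
The first assertion is clear. By Lemma \ref{limit}, the free $\Omega$-module $A=H_1(K_\infty)/T(K)$ is the inverse limit of the free modules $A_i=H_1(N^i)/T(U^i)$. For large $i$, the finite group $A/xA$ embeds in $A_i/xA_i$, so $A\to A_i$ is split injective. Also $T(K)$ embeds in $T(U^i)$ for large $i$. Hence $H_1(K_\infty)\to H_1(N^i)$ is injective, and its cokernel has the stated torsion.
\end{proof}

The next proposition lets us assume that $K$ is transverse.

\begin{prop}\label{perturb}
If $K\ne1$, then some open subgroup containing $K$ has a fibration that is nonzero on $K$.
\end{prop}

\begin{proof}
We may assume that $K\le G_\infty$. By Lemma \ref{limit}, there are $h\in K$ and $U=U^i$ such that the class of $h$ in $H_1(U_\infty)$ is not torsion. Let $\Theta=\Z_p[[U/U_\infty]]$. The finitely generated $\Theta$-module $U_\infty^{\rm ab}$ has no $p$-torsion, so $h$ is not $\Theta$-torsion in it. Hence some $\Theta$-linear map $U_\infty^{\rm ab}\to\Theta$ is nonzero on $h$.

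Project to $\Z_p[U/U_n]$ for a large $n$, and take a suitable coefficient. This gives a $U_n$-invariant homomorphism $U_\infty\to\Z_p$, which extends to $\chi\colon U_n\to\Z_p$ with $\chi(h)\neq0$. We may assume that $U_n$ acts trivially on $T(U)$. By Lemma \ref{flag}, applied to $p^{-n}\phi$ and then to $p^{-n}\phi+p\chi$, the latter is a fibration of $U_n$.
\end{proof}

\subsection{Nondegeneracy relative to a subgroup}

Let $K$ be transverse. We consider only those $i$ for which Proposition \ref{factor} holds for both $i-1$ and $i$. Fix $g\in N^{i-1}\setminus N^i$, let $E=\{0,\dots,p-1\}$, and put $K^e=g^eKg^{-e}\le U^i$ for $e\in E$. Since $K_\infty$ is a free factor of $N^{i-1}$, the map
\[
\bigoplus_{e\in E}H_1(K^e_\infty)=H_1(K_\infty,k[N^{i-1}/N^i])\longrightarrow H_1(N^i)
\]
is injective. So $\coprod_eK^e_\infty$ is a free factor of $N^i$.

For $S\subseteq E$, let $\fa_S$ be the closed ideal of $k[[N^i]]$ generated by all $h-1$ with $h\in K^e_\infty$ and $e\in S$. For a finite $N^i$-module $M$, put
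\[
V_S(M)=\ker\Big(H^1(N^i,M)\to\bigoplus_{e\in S}H^1(K^e_\infty,M)\Big)_{\rm div}.
\]
A cocycle on a free product can be prescribed on each factor separately. It follows that $V_S$ preserves surjections, that
\begin{equation}\label{sum}
V(U^i,M)=V_S(M)+V_{E\setminus S}(M),
\end{equation}
and that $V_S(M)\to V(K^e,M)$ is onto for $e\notin S$.

We define subspaces $B^i(S,a)$ of $T(U^i)$, indexed by the ordered set $1<2<\dots<\infty<*$.
\begin{itemize}
\item For finite $a$, the space $B^i(S,a)$ consists of the classes that vanish on $V_S(M)\times V_S(M^*)$ for all $M$ killed by $\fa_S^a$.
\item $B^i(S,\infty)$ consists of those that vanish on $V_S(M)\times V_S(M^*)$ for all $M$.
\item $B^i(S,*)$ consists of those that vanish on $V_S(M)\times V(U^i,M^*)$ for all $M$.
\end{itemize}
These spaces increase with $S$ and decrease with $a$. We abbreviate $B^i(\{0\},a)$ to $B^i(a)$. By (F2), it contains $T(K)$, and $\iota$ maps it into $B^{i-1}(a)$.

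\begin{lem}\label{step}
If $B^{i-1}(a)=T(K)$, then $B^i(E,a)\cap B^i(1)=T(K)$. In particular, $B^i(a)=T(K)$.
\end{lem}

\begin{proof}
The space $B^i(E,a)$ is a module over $k[N^{i-1}/N^i]$. It contains the free module $\Sigma=\bigoplus_eT(K^e)$, which is therefore a direct summand. A nonzero complement would contain a nonzero fixed vector $\tr z$.

Under Shapiro's lemma, $V_E$ at level $i$ corresponds to $V_{\{0\}}$ of the induced module at level $i-1$. Also, $\fa_E$ is contained in the ideal $\fa_{\{0\}}$ of level $i-1$. So (F3) and (F1) give $z\in B^{i-1}(a)=T(K)$. Then $\tr z=\sum_eg^ez\in\Sigma$, a contradiction. Hence $B^i(E,a)=\Sigma$.

Now let $z=\sum_ez_e\in\Sigma$, with $z_e\in T(K^e)$, and suppose that $z_e\neq0$ for some $e\ne0$. Choose a $K^e_\infty$-module $M$ on which $z_e$ does not vanish, and let the other free factors of $N^i$ act trivially on it. Put $S=E\setminus\{e\}$. By (F2), the forms of $z$ on $V_S(M)\times V_S(M^*)$ are pulled back from those of $z_e$ along surjections, so $z$ does not vanish there. Since $0\in S$ and $\fa_{\{0\}}M=0$, we get $z\notin B^i(1)$.
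\end{proof}

\begin{prop}\label{relative}
For all large $i$ we have $B^i(1)=T(K)$.
\end{prop}

\begin{proof}
Say that $a$ is \emph{good} if $B^i(a)=T(K)$ for all large $i$. It suffices for this that $\iota$ be injective on $B^i(a)$ for all large $i$. Indeed, the maps $B^i(a)\to B^{i-1}(a)$ are then eventually bijective, so $B^i(a)$ comes from $\widehat T=T(K)$.

Let $z\in B^i(a)$ with $\iota z=0$, and put $S=E\setminus\{0\}$. We have $\sum_eg^ez=\tr\iota z=0$, and $g^ez\in B^i(\{e\},a)$. Hence
\begin{equation}\label{both}
z\in B^i(\{0\},a)\cap B^i(S,a).
\end{equation}

If $a=*$, then $z$ is degenerate by \eqref{sum} and \eqref{both}, so $z=0$. Thus $*$ is good.

If $a=\infty$, then \eqref{sum} and \eqref{both} give $z\in B^i(E,*)$. For large $i$, Lemma \ref{step} gives $z\in T(K)$. Since $\iota$ is injective on $T(K)$, we have $z=0$. Thus $\infty$ is good.

For a fixed $i$, the finite space $B^i(\infty)$ is the intersection of the spaces $B^i(a)$ with $a$ finite, so it equals one of them. By Lemma \ref{step}, some finite $a$ is good.

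It remains to show that $a$ is good if $a+1$ is. By \eqref{both}, $z$ vanishes on $V_E(M)\times V_E(M^*)$ whenever $M$ is killed by $\fa_{\{0\}}^a$ or by $\fa_S^a$. By compactness, a finite module killed by the intersection of these two ideals is a subquotient of a finite sum of such modules. So by (F1), $z$ vanishes for these modules as well.

Choose a basis of $N^i$ that contains a basis of each $K^e_\infty$, and view $k[[N^i]]$ as a ring of noncommutative power series. Counting the letters of a monomial that come from the groups $K^e_\infty$, we see that
\[
\fa_{\{0\}}^a\cap\fa_S^a\subseteq\fa_E^{2a}\subseteq\fa_E^{a+1}.
\]
Hence $z\in B^i(E,a+1)$. For large $i$, Lemma \ref{step} again gives $z\in T(K)$, so $z=0$.
\end{proof}

\subsection{Ample pairs}

For $K\le U$ and a profinite $\Z_p[[U]]$-module $M$, let $H^j(U,K;M)$ be the cohomology of the inhomogeneous cochains that vanish on $K$; see \cite{Wil}. Thus $H^1(U,K;M)$ is the group of cocycles that vanish on $K$. If $pM=0$, then
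\[
H^j(U,K;M)=\Ext^{j-1}_{k[[U]]}(Y,M),\qquad Y=\ker\big(k[[U/K]]\to k\big).
\]
For a finite $U$-set $Z$, we give the module of functions $k^Z$ the pointwise product.

We call a pair $(U,K)$ of finitely generated pro-$p$ groups \emph{ample} if $H^3(U,K;k)=0$ and there are finite $U$-sets $Z_m$, each with a point fixed by $K$, such that:
\begin{itemize}
\item the dimension of $H^2(U,K;k^{Z_m})$ is bounded;
\item the least rank of a form $z(\xi\cup\eta)$ on $H^1(U,K;k^{Z_m})$, where $z$ is a nonzero functional on $H^2(U,K;k^{Z_m})$, tends to infinity with $m$.
\end{itemize}
The second condition is vacuous when $H^2$ is zero. The vanishing of $H^3$ implies, by d\'evissage and passage to the limit, that $H^2(U,K;-)$ is right exact on profinite $\Z_p[[U]]$-modules.

We need a form of Kronecker's substitution.

\begin{lem}\label{kron}
Let $\Delta\ne0$ be a formal series over $k$ in commuting variables $x_0,x_1,\dots$. Then $\Delta(s,s^q,s^{q^2},\dots)\neq0$ in $k[[s]]$ for all large integers $q$.
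\end{lem}

\begin{proof}
Order monomials by comparing the last exponent in which they differ. This is a well-ordering. If $q$ exceeds all exponents of the least monomial of $\Delta$, then after substitution this monomial has smaller degree than any other.
\end{proof}

\begin{prop}\label{ample}
If $K$ is transverse, then $(U^i,K)$ is ample for all large $i$.
\end{prop}

\begin{proof}
Take $U=U^i$ as in Propositions \ref{factor} and \ref{relative}. Rescale $\phi$ so that $\phi(U)=\phi(K)=\Z_p$. Choose $t\in K$ with $\phi(t)=1$, and put $\Gamma=\langle t\rangle$ and $\Omega=k[[\Gamma]]$.

We have $U/K=U_\infty/K_\infty$, and $K_\infty$ is a free factor of $U_\infty$. So $Y$ is free over $U_\infty$, with $Y_{U_\infty}=H_1(U_\infty)/H_1(K_\infty)$. Thus Lemma \ref{dual} applies, and $H^3(U,K;k)=0$. If $Y^\vee=0$ there is nothing more to prove, so assume that $Y^\vee\ne0$.

For open $L\le U$, put $\sH^j(L,M)=H^j(U,K;\operatorname{Ind}_L^UM)$. If $pM=0$, this is $\Ext_L^{j-1}(Y,M)$. Let $\sT(L)$ be the torsion submodule of $Y_{L_\infty}$, and put $\sV(L,M)=\Hom_{L_\infty}(Y,M)_{\rm div}$. For large $n$ we have
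\[
\sT(L)=\sH^2(L_n)^*,\qquad\sV(L,M)^{L_n}\subseteq\sH^1(L_n,M).
\]
So the cup product defines forms $\omega^n_z$ as in Section \ref{skew}. Since $Y$ is free over $U_\infty$, the discussion of kernels, (F1), (F3) and Lemma \ref{inherit} hold for these forms with the same proofs.

\emph{Step 1. Passing to trivial coefficients.}

By Proposition \ref{factor}, $\sT(U)=T(U)/T(K)$. The natural map $\sV(U,M)\to V_{\{0\}}(M)$ is onto, and it is compatible with the forms. By Proposition \ref{relative}, each nonzero element of $\sT(U)$ fails to vanish on some module on which $K_\infty$ acts trivially. By (F1), we may take the single module $k[U_\infty/N']$, where $N'\ge K_\infty$ is open in $U_\infty$ and normal in $U$. Put $L=N'K$. By Lemma \ref{inherit},
\begin{equation}\label{trivial}
\text{no nonzero element of $\sT(L)$ vanishes on $k$,}
\end{equation}
and the same holds for all open subgroups of $L$.

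\emph{Step 2. A metabelian quotient of $L$.}

By \eqref{trivial}, the kernels in $\sV(L,k)$ of the finitely many nonzero elements of $\sT(L)$ have infinite codimension. Choose $\psi_0\in\sV(L,k)$ outside all of them. Then for large $n$,
\begin{equation}\label{onto}
\psi_0\cup\sH^1(L_n)=\sH^2(L_n).
\end{equation}
As $\psi_0$ kills the torsion of $Y_{L_\infty}$, we can write $\psi_0=\lambda\circ\Xi$, with $\lambda\in\Omega^*$ and
\[
\Xi\in\Hom_\Omega(Y_{L_\infty},\Omega)=\sH^1(L,\Omega).
\]
Since $\Omega^*$ is divisible, we are free to multiply $\Xi$ by any power of $t-1$, adjusting $\lambda$.

Let $\Theta=\Z_p[[\Gamma]]$. The group $\sH^2(L,\Theta)$ is finitely generated over $\Z_p$, because $\sH^2(L,\Omega)=(Y^\vee)_{L_\infty}$ is finite. So the image of $\sH^1(L,\Theta)$ in $\sH^1(L,\Omega)$ has finite index, and we may assume that it contains $\Xi$. A lift of $\Xi$ gives a cocycle $\pi\colon L\to\Theta$ that vanishes on $K$.

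For a homomorphism $\psi\colon L_\infty\to\Z_p$, let $g\in L_\infty$ act on $k[[s]]$ as multiplication by $(1+s)^{\psi(g)}$, and put $D_\psi=Y^\vee\otimes_{L_\infty}k[[s]]$. First take $\psi=\tilde\lambda\circ\pi$, where $\tilde\lambda\colon\Theta\to\Z_p$ lifts $\lambda$. For large $n$ we have $D_\psi/s^2D_\psi=\sH^2(L_n,k[s]/(s^2))$. The connecting map of $0\to k\to k[s]/(s^2)\to k\to0$ is the product with $\psi_0$. So \eqref{onto} gives $D_\psi/s^2D_\psi=D_\psi/sD_\psi$, and $D_\psi$ is finite.

The completed group algebra $k[[\Theta]]$ of the additive group $\Theta$ is the ring of formal series in the variables $x_j=[(t-1)^j]-1$, $j\ge0$. Let $L_\infty$ act on it through $\pi$, and choose $\tau$ generators of the $k[[\Theta]]$-module $Y^\vee\otimes_{L_\infty}k[[\Theta]]$. The specialization of this module at $\tilde\lambda$ is finite, so some $\tau$ relations between the generators have a nonzero determinant $\Delta$.

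Now let $q$ be a large power of $p$, and let $\psi\colon L\to\Z_p$ be $\pi$ followed by the evaluation $t\mapsto1+q$. This evaluation sends $x_j$ to $(1+s)^{q^j}-1=s^{q^j}$. By Lemma \ref{kron}, $\Delta$ remains nonzero, so $D_\psi$ is finite. In particular, $A=\psi(L_\infty)$ is nonzero. The pair $(\psi,\phi)$ is a homomorphism from $L$ onto
\[
W=A\rtimes\Gamma,
\]
where $t$ acts on $A\cong\Z_p$ as multiplication by $1+q$. It maps $K$ onto $\Gamma$. The group $\sH^2(L,k[[W]])=(Y^\vee)_{\ker(L\to W)}$ is finite, because $D_\psi$ is.

Let $L^m$ be the preimage of $p^mA\rtimes\Gamma$, and put $Z_m=U/L^m$. The groups $H^2(U,K;k^{Z_m})=\sH^2(L^m)=(Y^\vee)_{L^m}$ are quotients of this finite group. So their dimensions are bounded, and the corestrictions between them are eventually bijective. Replacing $L$ by some $L^m$, which preserves \eqref{trivial}, we may assume that all the corestrictions $\sH^2(L^m)\to\sH^2(L)$ are bijective.

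\emph{Step 3. The ranks tend to infinity.}

Fix a nonzero functional $z$ on $\sH^2(L)$. We must show that the rank of the form $z\circ\operatorname{cor}\circ\,\cup$ on $\sH^1(L^m)$ tends to infinity.

For a quotient $Q$ of $L$, the pairing $(a,b)\mapsto a^{-1}b$ is invariant under left translation. Together with the cup product and $z$, it defines a sesquilinear form $h_Q$ on $\sH^1(L,k[[Q]])$ with values in $k[[Q]]$. This form is natural in $Q$. The image of $\sH^1(L,\Omega)$ in $\sH^1(L,k[L/L_n])=\sH^1(L_n)$ is $\sV(L,k)^{L_n}$, and there $\omega^n_z$ is the coefficient of $1$ in $h_{L/L_n}$. By \eqref{trivial}, $h_\Gamma\ne0$.

Write $k[[A]]=k[[s]]$, where $1+s$ is a generator of $A$. The kernel of $k[[W]]\to\Omega$ is the free module $k[[W]]s$, which has finite $\sH^2$. So the image of $\sH^1(L,k[[W]])$ in $\sH^1(L,\Omega)$ is a submodule of finite index. As $\Omega$ is a domain, $h_\Gamma$ is nonzero on this submodule. Hence there are $\Xi_1,\Xi_2$ with
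\[
\mu=h_W(\Xi_1,\Xi_2)\neq0.
\]

The group $W$ acts affinely on $A$, and $L/L^m=A/p^mA$. For $f_1,f_2\in k[A/p^mA]$ we obtain classes $\Xi_1f_1$ and $\Xi_2f_2$ in $\sH^1(L,k[A/p^mA])=\sH^1(L^m)$. Our form takes the value $\langle f_1,\mu f_2\rangle$ on them, where $\langle\,,\rangle$ is the standard pairing. So it suffices to show that $\mu$ has infinite rank as an operator on $k[[A]]$.

Suppose not. Then its kernel is open, so $\mu\cdot s^{p^j}=0$ for all large $j$. Write $\mu=\sum_ic_i(s)(t-1)^i$, and put $f_i=(t-1)^i\cdot s\in k[[s]]$. Since $t$ acts by a ring automorphism,
\[
0=\mu\cdot s^{p^j}=\sum_ic_i(s)f_i(s^{p^j}).
\]
By Lemma \ref{kron}, $\sum_ic_i(u)f_i(v)=0$ in $k[[u,v]]$. So for each $l$, the element $\sum_ic_{i,l}(t-1)^i\in\Omega$ kills $s$, where $c_{i,l}$ is the coefficient of $s^l$ in $c_i$. But $\Gamma$ fixes the identity of $A$ and acts freely on the orbit of the generator $1+s$, so the annihilator of $s$ in $\Omega$ is zero. Thus $\mu=0$, a contradiction.
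\end{proof}

\subsection{Retractions of ample pairs}

In this subsection $(U,K)$ is any ample pair. For a finite $U$-set $Z$, put
\[
\cO=\Z_p^Z,\qquad\cE=H^1(U,K;\cO),\qquad\cP=H^2(U,K;\cO).
\]
By right exactness, $H^2(U,K;\cO\otimes X)=\cP\otimes X$ for every finitely generated $\Z_p$-module $X$. The cup product $\cE\times\cE\to\cP$ is alternating, since $\xi\cup\xi$ is the coboundary of $-\binom\xi2$.

\begin{lem}\label{isotropic}
Let $n\ge1$, and let $Z=Z_m$ with $m$ large. Then there are $\xi_1,\dots,\xi_n\in\cE$ such that $\xi_a\cup\xi_b=0$ for all $a,b$, and such that the map $\cE\to\cP^n$, $v\mapsto(\xi_a\cup v)_a$, is onto.
\end{lem}

\begin{proof}
Let $r=\dim\cP/p\cP$. As $r$ is bounded, we may assume that every form in the definition of ampleness has rank at least $(2n+1)r$. The image of $\cE$ in $H^1(U,K;k^Z)$ has codimension $\dim\cP[p]\le r$.

Suppose that $\xi_1,\dots,\xi_a$ have been found, with $a<n$, and let $\cE'\subseteq\cE$ be the kernel of the corresponding surjection onto $\cP^a$. The image of $\cE'$ in $H^1(U,K;k^Z)$ has codimension at most $(a+1)r\le nr$. On this image each of our forms has rank at least $r$. There are fewer than $p^r$ forms, so their radicals do not cover the image. Choose $\xi_{a+1}\in\cE'$ whose reduction lies in none of the radicals. By Nakayama's lemma $\xi_{a+1}\cup\cE'=\cP$, which completes the induction.
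\end{proof}

\begin{prop}\label{abelian}
The map $K\to K^{\rm ab}$ extends to an open subgroup of $U$ containing $K$.
\end{prop}

\begin{proof}
A homomorphism from $K$ to a finite group always extends to an open subgroup. So it suffices to extend a homomorphism $\chi\colon K\to\Z_p$.

Take $Z$ and $\xi=\xi_1$ from Lemma \ref{isotropic}, and let $y_0\in Z$ be fixed by $K$. Let $U$ act on $Z\times\Z_p$ by
\[
g(y,u)=\big(gy,\ u+\xi(g)(gy)\big),
\]
and put $\mathcal M=\Z_p[[Z\times\Z_p]]$. Translations of the second factor make $\mathcal M$ and $\mathcal Q=H^2(U,K;\mathcal M)$ modules over $\Z_p[[s]]$. The module $\mathcal M/(p,s^2)$ is an extension of $k^Z$ by $k^Z$. Its connecting map from $H^1$ to $H^2$ is the product with $\xi$, which is onto. Hence $\mathcal Q/(p,s^2)=\mathcal Q/(p,s)$, and $\mathcal Q/p\mathcal Q$ is finite. So $\mathcal Q$ is finitely generated over $\Z_p$, and it is killed by a monic polynomial $f$ in $1+s$, say of degree $d$.

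The cocycle $h\mapsto\chi(h)\cdot(y_0,0)$ of $K$ therefore extends to $U$ after multiplication by $f$. Project the extension to $\Z_p[Z\times\Z/p^n\Z]$, where $p^n>d$, and take the coefficient of the point $(y_0,d)$. On the stabilizer of this point, which is open and contains $K$, we get a homomorphism that extends $\chi$.
\end{proof}

\begin{prop}\label{retract}
If $K\to K^{\rm ab}$ extends to $U$, then $K$ is a retract of an open subgroup of $U$.
\end{prop}

\begin{proof}
Let $h_1,\dots,h_d$ generate $K$, and let $r$ bound the dimensions of the groups $H^2(U,K;k^{Z_m})$. Lemma \ref{isotropic} with $n=rd$ gives a set $Z$ and elements $\xi_{b,j}\in\cE$, for $1\le b\le r$ and $1\le j\le d$. Let $e_1,\dots,e_r$ generate $\cP$. Write $\gamma_l$ for the terms of the lower central series of $K$.

We consider non-abelian cocycles $c\colon U\to(K/\gamma_{l+1})^Z$, where $U$ acts by permuting coordinates. Let $\bar c$ denote the induced cocycle with values in $\cO\otimes K^{\rm ab}$. We call $c$ \emph{admissible} if $c(h)$ is the constant function $h$ for every $h\in K$, and
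\begin{equation}\label{adm}
\xi_{b,j}\cup\bar c=e_b\otimes h_j\quad\text{in }\cP\otimes K^{\rm ab},\qquad\text{for all }b,j.
\end{equation}
For $l=1$, view the given extension $U\to K^{\rm ab}$ as a cocycle with values in the constant functions. By the surjectivity in Lemma \ref{isotropic}, we can make it admissible by adding an element of $\cE\otimes K^{\rm ab}$.

Let $c$ be admissible at level $l$. Choose a continuous lift $\tilde c$ to $(K/\gamma_{l+2})^Z$ such that $\tilde c(h)$ is the constant function $h$ for $h\in K$. The relative $2$-cocycle
\[
(g,g')\mapsto\tilde c(g)\cdot g\tilde c(g')\cdot\tilde c(gg')^{-1}
\]
has a class $o(c)\in\cP\otimes\gamma_{l+1}/\gamma_{l+2}$. If $o(c)=0$, then $c$ lifts to an admissible cocycle at level $l+1$.

For $w\in\gamma_l$ and $\xi=\xi_{b,j}$, put $c'(g)=c(g)w^{\xi(g)}$. This is a cocycle, as $w$ is central modulo $\gamma_{l+1}$. It is admissible, since the $\xi_{b,j}$ vanish on $K$ and have zero cup products with each other. With the lift $\tilde c(g)w^{\xi(g)}$, the $2$-cocycle becomes
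\[
\tilde c(g)\,w^{\xi(g)}\,g\tilde c(g')\,w^{-\xi(g)}\,\tilde c(gg')^{-1}
=[w^{\xi(g)},g\tilde c(g')]\cdot\tilde c(g)\,g\tilde c(g')\,\tilde c(gg')^{-1},
\]
where $[u,v]=uvu^{-1}v^{-1}$. By \eqref{adm},
\[
o(c')=o(c)+e_b\otimes[w,h_j].
\]
Every element of $\cP\otimes\gamma_{l+1}/\gamma_{l+2}$ is a finite sum of elements $e_b\otimes[w,h_j]$. So finitely many such modifications kill the obstruction. We obtain an admissible cocycle at level $l+1$ that agrees with $c$ modulo $\gamma_l$.

In the limit we get a cocycle $c\colon U\to K^Z$ such that $c(h)$ is the constant function $h$ for all $h\in K$. Let $y_0\in Z$ be fixed by $K$. On the stabilizer of $y_0$, the map $g\mapsto c(g)(y_0)$ is a homomorphism to $K$ that is the identity on $K$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

We may assume that $K$ is nontrivial and of infinite index. By Proposition \ref{perturb}, after replacing $G$ by an open subgroup and changing the fibration, we may assume that $K$ is transverse. By Proposition \ref{ample}, the pair $(U^i,K)$ is ample for all large $i$. Proposition \ref{abelian}, applied to one such pair, shows that $K\to K^{\rm ab}$ extends to $U^i$ for all large $i$. Now Proposition \ref{retract} applies. \qed

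\section{Howson's theorem for free-by-$\Z_p$ groups}

We prove Theorem \ref{howson}. The idea is to apply, inside the kernel of a fibration, the passage from free factors to Howson's theorem in \cite[Proposition 1.7]{SZ}.

\begin{proof}[Proof of Theorem \ref{howson}]
We may assume that there is a nontrivial $g\in A\cap B$. We are free to intersect $A$ and $B$ with an open subgroup containing $g$. So by Proposition \ref{perturb}, applied to $\langle g\rangle$, we may assume that $\phi(g)\ne0$. By Proposition \ref{factor}, we may also assume that $A_\infty$ is a free factor of $G_\infty$.

The kernel of $k[[G_\infty/A_\infty]]\to k$ is then free over $G_\infty$, and hence over $B_\infty$. Together with the left exactness of $H_1(B_\infty,-)$, this shows that both maps in
\[
H_1\big(B_\infty,k[[B_\infty/(A\cap B)_\infty]]\big)\to H_1\big(B_\infty,k[[G_\infty/A_\infty]]\big)\to H_1(B_\infty)
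\]
are injective. By Shapiro's lemma, their composite is the natural map $H_1((A\cap B)_\infty)\to H_1(B_\infty)$.

The target is finitely generated over the Noetherian ring $k[[\langle g\rangle]]$, so the same is true of $H_1((A\cap B)_\infty)$. Its coinvariants under $A\cap B$ are therefore finite. Hence $H_1(A\cap B)$ is finite.
\end{proof}

\section{Groups without mapping tori}

In view of Proposition \ref{uniform}, Theorems \ref{main} and \ref{howson} apply to any finitely generated group $G$ with a fibration such that no nonzero element of $T(G)$ vanishes on $k$. We verify this condition in our examples.

\subsection{Cup products of large rank}

\begin{proof}[Proof of Corollary \ref{cup}]
We may assume that $G\neq1$. The image $X$ of $\Hom(G,\Z_p)$ in $H^1(G)$ has codimension at most $r$. For each nonzero $z\in H_2(G)$, the radical of the form of $z$ meets $X$ in codimension greater than $r$. There are fewer than $p^r$ such $z$, so some epimorphism $\phi\colon G\to\Z_p$ lies, modulo $p$, in none of the radicals. By Lemma \ref{flag}, $\phi$ is a fibration and $T(G)=H_2(G)$.

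The classes in $H^1(G)$ that kill the image of $T(G)$ form a subspace of codimension at most $r$, and they restrict to elements of $V(G,k)^G$. A form of rank greater than $2r$ is nonzero on this subspace. So $\omega^0_z\ne0$ for every $z\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{galois}]
The class number of $\mathbb Q(\zeta_{37})$ is $37$, so this finitely generated Galois group has a single relation. Its cup product is alternating, and the two eigenspaces of complex conjugation on $H^1$ are orthogonal. McCallum and Sharifi proved that the cup product is nonzero on each of them (see \cite[Section 1]{MS} for all these statements). Its rank is thus at least $4$, and Corollary \ref{cup} applies.
\end{proof}

\subsection{Random presentations}

\begin{proof}[Proof of Corollary \ref{random}]
Let $G=F/\mathcal R$ be the group in question. We condition on successive quotients of $F$ and use Fubini's theorem. All the choices below can be made Borel measurably.

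First fix the $r_i$ modulo $[F,F]$, and choose an epimorphism $\phi\colon F\to\Z_p$ that kills them. Then $H_1(F_\infty)\cong\Omega^{d-1}$, and $[F,F]$ maps onto the open submodule $x\Omega^{d-1}$. So almost surely the images of the $r_i$ in $H_1(F_\infty)$ are linearly independent over $\Omega$. In that case $\mathcal R/\mathcal R^p[\mathcal R,F_\infty]\cong\Omega^m$ embeds in $H_1(F_\infty)$. Hence $H_2(G_\infty)=0$, so $\phi$ is a fibration of $G$. The module $H_1(G_\infty)$ has rank $d-1-m\ge1$.

Now replace each $r_i$ by $r_iu_i$, with $u=(u_i)$ random in $[F_\infty,F_\infty]^m$. This does not change $H_1(G_\infty)$, $T(G)$ or $V(G,k)$. As $T(G)$ is finite, it suffices to show that a given nonzero $z\in T(G)$ almost never vanishes on $k$.

Choose $t\in F$ with $\phi(t)=1$, and write $w^\gamma=t^\gamma wt^{-\gamma}$ for $\gamma\in\Z_p$. By Hopf's formula, $z\in H_2(G_n)$ is represented by
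\[
\prod_i\prod_{0\le\gamma<p^n}\big((r_iu_i)^\gamma\big)^{\mu_i(\gamma)}.
\]
Here the $\mu_i\colon\Z_p\to k$ are locally constant functions, independent of $u$ and of the large integer $n$. They are not all zero, say $\mu_1(\gamma_0)\ne0$. By the usual formula for cup products in terms of relations \cite[Proposition 3.9.13]{NSW}, the value $\omega^n_z(\xi,\eta)$ differs from its value at $u=1$ by
\begin{equation}\label{change}
\pm\sum_i\sum_{0\le\gamma<p^n}\mu_i(\gamma)\,(\xi\wedge\eta)(u_i^\gamma).
\end{equation}
Here $\xi\wedge\eta$ is the homomorphism on $[F_\infty,F_\infty]$ that sends $[b,b']$ to $\xi(b)\eta(b')-\xi(b')\eta(b)$. So the set of $u$ for which $z$ vanishes on $k$ is either empty or a coset of the closed subgroup $\mathcal U$ on which all the sums \eqref{change} are zero.

Let $b\in F_\infty$ map to a basis element of the free module $H_1(G_\infty)/T(G)$. As $\xi$ ranges over $V(G,k)^{G_n}$, the function $\gamma\mapsto\xi(b^\gamma)$ ranges over all functions on $\Z/p^n\Z$. Given $0\ne\delta\in\Z_p$, take $u=([b,b^\delta],1,\dots,1)$, and take $n$ large with $2\delta\notin p^n\Z_p$. Let $\xi$ and $\eta$ give the indicator functions of $\gamma_0$ and $\gamma_0+\delta$. Then \eqref{change} equals $\pm\mu_1(\gamma_0)$, so $u\notin\mathcal U$. Since $u\to1$ as $\delta\to0$, the subgroup $\mathcal U$ is not open. Its cosets therefore have measure zero.
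\end{proof}

\begin{thebibliography}{99}

\bibitem{CZ} Z. Chatzidakis and P. Zalesskii, \emph{Pro-$p$ groups acting on trees with finitely many maximal vertex stabilizers up to conjugation}, arXiv:2007.06867.

\bibitem{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

\bibitem{Hall} M. Hall, \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

\bibitem{Hows} A. G. Howson, \emph{On the intersection of finitely generated free groups}, J. London Math. Soc. 29 (1954), 428--434.

\bibitem{JS} A. Jaikin-Zapirain and M. Shusterman, \emph{The Hanna Neumann conjecture for Demushkin groups}, Adv. Math. 349 (2019), 1--28.

\bibitem{JSo} A. Jaikin-Zapirain and H. Souza, \emph{Sylvester domains and pro-$p$ groups}, arXiv:2402.14130.

\bibitem{Lab} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.

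\bibitem{Lin} M. Linton, \emph{The geometry of subgroups of mapping tori of free groups}, arXiv:2510.03145.

\bibitem{Lub} A. Lubotzky, \emph{Combinatorial group theory for pro-$p$ groups}, J. Pure Appl. Algebra 25 (1982), 311--325.

\bibitem{MS} W. G. McCallum and R. T. Sharifi, \emph{A cup product in the Galois cohomology of number fields}, Duke Math. J. 120 (2003), 269--310.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem{SZ} M. Shusterman and P. Zalesskii, \emph{Virtual retraction and Howson's theorem in pro-$p$ groups}, Trans. Amer. Math. Soc. 373 (2020), 1501--1527.

\bibitem{Son} J. Sonn, \emph{Epimorphisms of Demushkin groups}, Israel J. Math. 17 (1974), 176--190.

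\bibitem{Sou} H. Souza, \emph{Inertia of retracts in Demushkin groups}, arXiv:2111.03060.

\bibitem{Wil} G. Wilkes, \emph{Relative cohomology theory for profinite groups}, J. Pure Appl. Algebra 223 (2019), 1617--1688.

\bibitem{Wise} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton Univ. Press, 2021.

\end{thebibliography}

\end{document}
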